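\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\CL}{\mathcal L}
\newcommand{\CH}{\mathcal H}
\newcommand{\oK}{\overline K}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Three-point Lie algebras and the Killing form}
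\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the classification of three-point Lie
algebras by dessins d'enfants, due to Chernousov, Gille and Pianzola. The
same argument yields their theorem on conjugacy of Cartan subalgebras.
Unimodularity of the Killing form takes the place of group schemes and
non-abelian cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a finite dimensional simple Lie algebra over an algebraically
closed field $k$ of characteristic $0$. The twisted forms of
$\fg\otimes_k k[t^{\pm1}]$ are the loop algebras of affine Kac-Moody theory
\cite{P2}. Removing a third point from the projective line leads to the ring
$R=k[t,t^{-1},(t-1)^{-1}]$, and the twisted forms of $\fg\otimes_kR$ are
called three-point Lie algebras.

Chernousov, Gille and Pianzola \cite{CGP1} classified these algebras in terms
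of dessins d'enfants. According as the Dynkin diagram of $\fg$ has $1$, $2$ or
$6$ symmetries, there are $1$, $4$ or $11$ of them over $R$, and $1$, $2$ or
$5$ over $k$. They also showed that the maximal abelian diagonalizable
subalgebras (MADs) are conjugate, except in one algebra of type $D_4$ where
they fall into infinitely many classes. Their classification rests on
Steinberg's theorem on Serre's Conjecture I \cite{St}, Harder's theorem on
torsors over Dedekind rings \cite{H}, the \'etale cohomological dimension of
affine curves and the computation of $\pi_1(R)$. Their conjugacy theorem uses
in addition the structure theory of reductive group schemes and the
correspondence between MADs and split tori of \cite{CGP2}.

The purpose of this note is to prove both results without any of these tools.
We begin with a MAD, which exists for dimension reasons, and read the
classification off its root space decomposition. The key step is
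Lemma~\ref{integral}, a trace computation which moves a diagonalizable element
of the generic fibre into the algebra itself. It implies that the centralizer
of every MAD is a Cartan subalgebra (Section~3). Chevalley generators then
exist as soon as certain invertible modules are free (Section~4). Freeness is
automatic for all dessins but one, and that one is handled inside
$\mathfrak{sl}_2$. Theorems 6.1, 7.3 and 9.1 of \cite{CGP1} are proved in
Sections 6, 7 and 8 respectively. The auxiliary results of \cite{CGP1} on
arbitrary curves and base schemes are not needed, and we do not reprove them.

Several of the ideas below come from earlier work. Lemma~\ref{nilpotent} is a
classical application of the coefficient count of Tsen and Lang \cite{L}. To
our knowledge it is due to Springer, and belongs to the early work on
Conjecture I (see \cite{Se}). Lemma~\ref{integral} is a linear substitute for
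the construction of split tori from parabolic subgroups in
\cite[\S5]{CGP2}. Conjugacy of MADs goes back to Peterson and Kac \cite{PK}
(a cohomological proof for affine algebras is in \cite{CEGP}), and its link
with Picard groups and freeness of eigenspaces is due to Pianzola \cite{P1}.
The reduction to rank one in Lemma~\ref{move} is modelled on a familiar device
for principal bundles on curves, see \cite{DS}. The passage from $R$ to $k$ by
means of the centroid follows \cite{GP} and \cite{CGP1}.

\section{Notation and conventions}

We keep $k$, $\fg$ and $R$ as above ($R$ is called $R'$ in \cite{CGP1}). Put
$K=k(t)$, fix an algebraic closure $\oK$, and let $G=\Gal(\oK/K)$. A subscript
which is a ring denotes extension of scalars from $R$.

Fix a Cartan subalgebra $\fh$ of $\fg$ and Chevalley generators
$(E_i,F_i)_{i\in I}$. The symmetry group $D$ of the Dynkin diagram acts on
$\fg$ by permuting these generators. It is $S_3$ in type $D_4$, it is $S_2$ in
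types $A_\ell$ $(\ell>1)$, $D_\ell$ $(\ell>4)$ and $E_6$, and it is trivial
otherwise.

\begin{definition}
A \emph{form} is an $R$-Lie algebra $\CL$ such that
$\CL_A\simeq\fg\otimes_kA$ for some faithfully flat \'etale $R$-algebra $A$.
A \emph{three-point Lie algebra} is a $k$-Lie algebra whose centroid is
isomorphic to $R$ and which is a form over its centroid.
\end{definition}

Lemma~\ref{centroid} will show that every form has centroid $R$. We use three
properties of a form $\CL$. It is finitely generated projective, hence free,
over the principal ideal domain $R$. We have
$\CL_{\oK}\simeq\fg\otimes_k\oK$. Finally its Killing form $\kappa$ is
\emph{unimodular}, that is, identifies $\CL$ with its dual, because the
discriminant becomes a unit in $A$.

Unimodularity passes to orthogonal direct summands and to extensions of
scalars. A unimodular lattice over a Dedekind ring is its own dual lattice, so
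that:

\smallskip
\noindent (U) \emph{If $\Lambda\subset\Lambda'$ are lattices of the same rank,
and $\kappa$ is unimodular on $\Lambda$ and integral on $\Lambda'$, then
$\Lambda=\Lambda'$.}
\smallskip

Besides basic facts on roots, Kummer extensions and curves of genus at most
one, we quote the following textbook results. Fields have characteristic $0$.

\begin{itemize}
\item[(a)] (Chevalley) The algebra of invariant polynomial functions on a
semisimple Lie algebra of dimension $n$ and rank $r$ has $r$ homogeneous
generators, whose degrees add up to $(n+r)/2$
\cite[VIII, \S8]{B}, \cite[\S7.3]{Di}.\footnote{The Lie algebra need not be
split. The algebra $J$ of invariants commutes with field extensions, and one
obtains generators by lifting a homogeneous basis of $J_+/J_+^2$.}

\item[(b)] (Jacobson--Morozov) A nonzero nilpotent element $e$ of a semisimple
Lie algebra lies in an $\mathfrak{sl}_2$-triple $(e,h,f)$. On a finite
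dimensional module over the triple, $h$ is diagonalizable with integer
eigenvalues \cite[VIII, \S\S1, 11]{B}.

\item[(c)] Over $\oK$, two systems of Chevalley generators with the same Cartan
matrix correspond under a unique isomorphism of the semisimple Lie algebras
they generate. The group $\Aut_{\oK}(\fg\otimes_k\oK)$ is the semidirect
product of the normal subgroup of inner automorphisms and $D$
\cite[VIII, \S\S4, 5]{B}.

\item[(d)] (Galois descent) If $S/A$ is an unramified Galois extension of
Dedekind rings with group $\Gamma$, and $\Gamma$ acts semilinearly on an
$S$-module $M$, then $M=M^\Gamma\otimes_AS$.

\item[(e)] (Steinitz) If $N$ is an invertible module over a Dedekind ring, then
$N\oplus N^{-1}$ is free.
\end{itemize}

\section{Centralizers of diagonalizable subalgebras}

Let $\CL$ be a form. A $k$-subalgebra $\fa$ of $\CL$ is
\emph{$k$-diagonalizable} if $\CL$ is the direct sum of the weight spaces
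$$
\CL^\lambda=\{x\in\CL: [a,x]=\lambda(a)x\ \text{ for all } a\in\fa\},
\qquad \lambda\in\Hom_k(\fa,k).
$$
These are $R$-submodules, so the number of weights is at most $\dim\fg$. As
$\CL$ has trivial centre, $\fa$ is abelian and $\dim_k\fa\le\dim\fg$. Hence
maximal $k$-diagonalizable subalgebras exist. They are the \emph{MADs}.

Conversely, finitely many commuting elements of $\CL$ span a
$k$-diagonalizable subalgebra provided that each acts diagonalizably on
$\CL_{\oK}$ with eigenvalues in $k$. Indeed, each of these operators is killed
by a polynomial with distinct roots in $k$.

\begin{lemma}\label{nilpotent}
A nonzero semisimple Lie algebra $\fm$ over $K$ contains a nonzero nilpotent
element.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_r$ be generators as in (a), of degrees $d_i>0$. Then
$\sum d_i<n=\dim\fm$. Choose a basis of $\fm$ and clear denominators, so that
the coefficients of the $p_i$ are polynomials in $t$, say of degree at most
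$c$. We look for $x\in\fm$ with $p_1(x)=\dots=p_r(x)=0$ whose coordinates are
polynomials of degree at most $m$. Comparing coefficients of powers of $t$
gives at most $m\sum d_i+r(c+1)$ homogeneous equations over $k$ in $n(m+1)$
unknowns. For large $m$ there are fewer equations than unknowns, so there is a
solution $x\neq0$. The non-leading coefficients of the characteristic
polynomial of $\ad$ are homogeneous invariants of positive degree. They
therefore vanish at $x$.
\end{proof}

Let $h\in\CL_K$ be such that $\ad h$ is diagonalizable with integer
eigenvalues, and let $F^i\subset\CL_K$ be the sum of its eigenspaces with
eigenvalue $\geq i$. Since $[F^i,F^j]\subset F^{i+j}$, every element of
$h+F^1$ acts on $F^i/F^{i+1}$ as the scalar $i$. These scalars are distinct,
so such an element is again diagonalizable with integer eigenvalues.

\begin{lemma}\label{integral}
The coset $h+F^1$ meets $\CL$.
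\end{lemma}

\begin{proof}
Let $x\in\CL\cap F^0$. Then $\ad x$ preserves the lattice $\CL\cap F^i$ of
$F^i$, so its trace on each $F^i$ lies in $R$. Hence
$$
\kappa(h,x)=\sum_i i\,\tr\bigl(\ad x\mid F^i/F^{i+1}\bigr)\in R .
$$
The submodule $\CL\cap F^0$ is a direct summand of $\CL$, since the quotient is
torsion free. So the linear form $\kappa(h,-):\CL\cap F^0\to R$ extends to an
$R$-linear form on $\CL$. By unimodularity the extension is $\kappa(h',-)$ for
some $h'\in\CL$. Then $h'-h\in(F^0)^\perp=F^1$.
\end{proof}

\begin{proposition}\label{cartan}
Let $\fa$ be a MAD of $\CL$ and $\CH=\CL^0$ its centralizer. Then $\CH_{\oK}$
is a Cartan subalgebra of $\CL_{\oK}$.
\end{proposition}

\begin{proof}
As the centralizer of a set of commuting semisimple elements, $\CH_{\oK}$ is
reductive and contains a Cartan subalgebra. So we must show that the
semisimple algebra $[\CH_K,\CH_K]$ is zero. If it is not, it contains an
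$\mathfrak{sl}_2$-triple $(e,h,f)$ by Lemma~\ref{nilpotent} and (b).

Lemma~\ref{integral} gives $h'\in\CL\cap(h+F^1)$. Since $\fa$ commutes with
$h$, it preserves $F^1$. We may therefore replace $h'$ by its component of
weight $0$ and assume that $h'\in\CH$. Then $\fa+kh'$ is $k$-diagonalizable, so
$h'\in\fa$ by maximality. It follows that $[h',e]=0$. This is absurd, because
$[h',e]\equiv 2e \bmod F^3$ and $e\notin F^3$.
\end{proof}

\section{Root modules and Chevalley generators}

For a continuous homomorphism $\rho:G\to D$, let $K_\rho$ be the fixed field of
its kernel and $S_\rho$ the integral closure of $R$ in $K_\rho$. We say that
$\rho$ is \emph{unramified} if $S_\rho/R$ is. In that case
$$
\CL(\rho)=\{x\in\fg\otimes_kS_\rho:\ (\rho(\gamma)\otimes\gamma)x=x
\ \text{ for all }\gamma\in G\}
$$
is a form, because $\CL(\rho)\otimes_RS_\rho=\fg\otimes_kS_\rho$ by (d). It
contains the space $\fh^\rho$ of fixed points of $\rho(G)$ in $\fh$. We shall
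compare an arbitrary form with these models.

Let $\fa$ be a MAD of a form $\CL$, let $\CH$ be its centralizer, and let
$\Phi$ be the root system of $(\CL_{\oK},\CH_{\oK})$. Put
$$
\ft=\{x\in\CH_{\oK}:\ \alpha(x)\in k\ \text{ for all }\alpha\in\Phi\}.
$$
This is the $k$-span of the coroots $\alpha^\vee$. Thus
$\CH_{\oK}=\ft\otimes_k\oK$ and $\kappa(\ft,\ft)\subset k$. Note that
$\fa\subset\ft$. The group $G$ acts on $\CL_{\oK}$ through the scalars. It
preserves $\ft$, and it permutes the roots by the rule
$(\gamma\alpha)(\gamma x)=\gamma(\alpha(x))$.

No root vanishes on $\fa$, since $\CH_{\oK}$ is the centralizer of $\fa$.
Choose $a\in\fa$ and a $\mathbb Q$-linear map $\nu:k\to\mathbb Q$ such that
$\nu(\alpha(a))\neq0$ for all $\alpha\in\Phi$. As
$(\gamma\alpha)(a)=\alpha(a)$, the positive system defined by
$\nu(\alpha(a))>0$ is $G$-stable. So $\Phi$ has a $G$-stable base $\Delta$.
Identifying the diagram of such a base with that of $\fg$, we obtain a
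continuous homomorphism $\rho:G\to D$, which we call a \emph{monodromy} of
$\fa$. Write $S=S_\rho$ and $\Gamma=\Gal(K_\rho/K)$. The \emph{root module}
$M_\alpha$ is the intersection of $\CL_S$ with the root space of $\alpha$.

\begin{proposition}\label{roots}
{\rm (1)} $\CH_S=\ft\otimes_kS$ and $\fa=\ft^\Gamma$.

\noindent{\rm (2)} $\rho$ is unramified.

\noindent{\rm (3)} $\CL_S=\CH_S\oplus\bigoplus_{\alpha\in\Phi}M_\alpha$. Each
$M_\alpha$ is an invertible $S$-module, and the bracket is a perfect pairing
$M_\alpha\times M_{-\alpha}\to S\alpha^\vee$.
\end{proposition}

\begin{proof}
(1) Let $x\in\CH$ and $\alpha\in\Phi$. Then $\alpha(x)$ is fixed by
$\ker\rho$, and it is integral over $R$ because it is an eigenvalue of $\ad x$.
Thus $\alpha(x)\in S$. Using the basis of $\ft$ dual to $\Delta$, we get
$\CH_S\subset\ft\otimes_kS$. Now $\CH$ is orthogonal to the other weight spaces
of $\fa$, so it is unimodular, and (U) gives equality. Finally $\ft^\Gamma$ is
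a $k$-diagonalizable subalgebra of $(\CL_S)^\Gamma=\CL$ which contains $\fa$.
Hence it equals $\fa$.

(2) Let $\gamma\in\Gamma$ lie in the inertia group of a maximal ideal
$\mathfrak p$ of $S$. Then $\gamma$ acts trivially on
$\CH\otimes_RS/\mathfrak p$. By (1), $\ft$ injects into this quotient of
$\CH_S$. So $\gamma$ fixes all coroots, and $\gamma=1$.

(3) Choose $x\in\ft$ at which the roots take distinct nonzero values. The
projections of the root space decomposition are polynomials in $\ad x$ with
coefficients in $k$. They preserve $\CL_S$, since $x\in\CL_S$ by (1). This
gives the decomposition, and shows that $M_\alpha$ is projective of rank one.
As $M_\alpha$ is orthogonal to all summands but $M_{-\alpha}$, the Killing form
pairs these two perfectly. It remains to recall that
$[e,f]=q_\alpha\kappa(e,f)\alpha^\vee$ for $e\in M_\alpha$ and
$f\in M_{-\alpha}$, where $q_\alpha\in\mathbb Q^\times$.
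\end{proof}

Let $\Gamma_\alpha$ be the stabilizer of $\alpha$ in $\Gamma$. By (d),
$M_\alpha^{\Gamma_\alpha}$ is an invertible $S^{\Gamma_\alpha}$-module which
spans $M_\alpha$.

\begin{proposition}\label{model}
Assume that $M_\alpha^{\Gamma_\alpha}$ is free over $S^{\Gamma_\alpha}$ for all
$\alpha\in\Delta$. Then there is an $R$-isomorphism $\CL(\rho)\to\CL$ which maps
$\fh^\rho$ onto $\fa$.
\end{proposition}

\begin{proof}
For one $\alpha$ in each $\Gamma$-orbit of $\Delta$ choose a generator
$e_\alpha$ of $M_\alpha^{\Gamma_\alpha}$, and set
$e_{\gamma\alpha}=\gamma e_\alpha$. This is well defined, and $e_\alpha$
generates $M_\alpha$ for all $\alpha\in\Delta$. By
Proposition~\ref{roots}(3) there is a unique $f_\alpha\in M_{-\alpha}$ with
$[e_\alpha,f_\alpha]=\alpha^\vee$. Uniqueness gives
$f_{\gamma\alpha}=\gamma f_\alpha$.

By (c) there is an isomorphism $\theta:\fg\otimes_k\oK\to\CL_{\oK}$ sending the
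$E_i,F_i$ to the corresponding $e_\alpha,f_\alpha$. It maps $\fg\otimes_kS$
into $\CL_S$. Since it preserves the Killing forms,
$\theta(\fg\otimes_kS)=\CL_S$ by (U). Moreover $\theta(\fh)=\ft$, and
$\theta\circ(\rho(\gamma)\otimes\gamma)=\gamma\circ\theta$ because the two
sides agree on the generators. Now take fixed points.
\end{proof}

\section{Dessins d'enfants of degree at most three}

The \emph{type} of a finite Galois extension of $K$ is the triple of its
ramification indices over $0$, $1$ and $\infty$. The type of $\rho$ is that of
$K_\rho$. The group $\Aut_k(R)$ consists of the six M\"obius transformations
which permute $\{0,1,\infty\}$. It acts on the Galois extensions unramified
over $R$, and permutes the entries of their types accordingly.

\begin{proposition}\label{covers}
Exactly eleven Galois extensions of $K$ in $\oK$ are unramified over $R$ and
have a group which embeds in $S_3$. Each is determined by its type. They form
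five orbits under $\Aut_k(R)$, represented in the following table.
\end{proposition}

\begin{center}
\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|c|}
\hline
Group & Type & Field & Orbit size & Pairs in the orbit\\
\hline
$1$ & $(1,1,1)$ & $K$ & 1 & $(1,1)$\\
$\Z/2$ & $(2,1,2)$ & $K(\sqrt t)$ & 3 & $(r,1),(1,r),(r,r)$\\
$\Z/3$ & $(3,1,3)$ & $K(\sqrt[3]t)$ & 3 & $(c,1),(1,c),(c,c^2)$\\
$\Z/3$ & $(3,3,3)$ & $K(\sqrt[3]{t(t-1)})$ & 1 & $(c,c)$\\
$S_3$ & $(2,3,2)$ & $k(y),\ t=\bigl(\frac{1+y^3}{1-y^3}\bigr)^2$ & 3 &
$(r,c),(c,r),(r,s)$\\
\hline
\end{tabular}
\end{center}
\medskip

The last column serves only for comparison with \cite{CGP1}. There a dessin is
named by its pair $(a,b)$ of monodromy permutations, $r$ and $s$ being distinct
transpositions and $c$ a $3$-cycle. The type is the triple of orders of $a$,
$b$ and $ab$. The function field of the dessin is the field in the table, or
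a cubic subfield of it in the last row.

\begin{proof}
Let $A\supset k$ be a principal ideal domain and $p$ a prime. By Kummer theory,
the cyclic extensions of degree $p$ of its fraction field which are unramified
over $A$ are obtained by adjoining $\sqrt[p]w$ with $w\in A^\times$. They
correspond to the lines in $A^\times/A^{\times p}$. Such an extension ramifies
at the places where the valuation of $w$ is prime to $p$.

For $A=R$ this space has the basis $t$, $t-1$. If $p=2$ its lines are spanned
by $t$, $t-1$ and $t/(t-1)$. If $p=3$ there is one more, spanned by $t(t-1)$.
This gives the rows with cyclic group.

An $S_3$-extension has a unique quadratic subfield. After applying
$\Aut_k(R)$ we may assume that it is $k(u)$ with $u^2=t$. Taking $A=R[u]$, we
see that the extension is $k(u,y)$ with
$$
y^3=w(u)=u^i(u-1)^j(u+1)^l .
$$
A cubic extension of this shape is Galois over $K$ with group $S_3$ precisely
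when $w(u)w(-u)$ is a cube, that is, when $i\equiv j+l\equiv0\bmod3$. This
leaves the single line spanned by $w=(u-1)/(u+1)$. Then $u=(1+y^3)/(1-y^3)$,
and the type is $(2,3,2)$.
\end{proof}

\begin{lemma}\label{picard}
Let $\rho$ be unramified, $S=S_\rho$ and $\Gamma=\Gal(K_\rho/K)$.

\noindent{\rm (1)} If $\rho$ is not of type $(3,3,3)$, then for every subgroup
$\Gamma'$ of $\Gamma$ the field $K_\rho^{\Gamma'}$ has genus $0$ and
$S^{\Gamma'}$ is a principal ideal domain.

\noindent{\rm (2)} If $\rho$ is of type $(3,3,3)$, then $K_\rho$ has genus $1$,
the group $\Pic(S)$ is infinite, and each of its elements is a square.
\end{lemma}

\begin{proof}
(1) The table shows that $K_\rho$ is rational over $k$. So is
$K_\rho^{\Gamma'}$, by L\"uroth's theorem. Thus $S^{\Gamma'}$ is the ring of an
affine open subset of $\mathbb P^1_k$.

(2) The equation $y^3=t(t-1)$ defines an elliptic curve $E$, and $S$ is the ring
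of the complement of the three points $P_0,P_1,P_\infty$ over $0,1,\infty$.
Take $P_\infty$ as origin. Then $\Pic(S)=E(k)/\langle P_0,P_1\rangle$, and the
divisors of $t$ and $t-1$ show that $3P_0=3P_1=0$. The group $E(k)$ is infinite
and divisible, hence so is its quotient by a finite subgroup.
\end{proof}

\section{The classification over $R$}

By Lemma~\ref{picard}(1), the hypothesis of Proposition~\ref{model} can fail
only in type $(3,3,3)$. In that case $\fg$ is of type $D_4$, and $\Gamma$ has
order $3$ and permutes the three end nodes of $\Delta$ cyclically. We show that
the root module of an end node can then be changed at will.

\begin{lemma}\label{move}
Let $\fa$ be a MAD of $\CL$ with a monodromy $\rho$ of type $(3,3,3)$, and let
$M$ be an invertible module over $S=S_\rho$. Then $\CL$ has a MAD $\fa'$ with
monodromy $\rho$ for which the root module of one of the end nodes is
isomorphic to $M$.
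\end{lemma}

\begin{proof}
Let $\alpha\in\Delta$ be an end node. By Lemma~\ref{picard}(2) we can write
$M_\alpha\simeq N^{\otimes2}$ and $M\simeq Q^{\otimes2}$. Put
$P=N\oplus N^{-1}$. By Proposition~\ref{roots}, the subalgebra
$$
\fs=M_{-\alpha}\oplus S\alpha^\vee\oplus M_\alpha
$$
is a direct summand of the module $\CL_S$, and it can be identified with
$\mathfrak{sl}(P)$ so that $\alpha^\vee=\mathrm{diag}(1,-1)$ and
$M_\alpha=\Hom(N^{-1},N)$. By (e) there is a second decomposition
$P\simeq Q\oplus Q^{-1}$. Let $x\in\fs$ act as $1$ on $Q$ and as $-1$ on
$Q^{-1}$. The $2$-eigenspace of $\ad x$ in $\fs$ is $\Hom(Q^{-1},Q)\simeq M$.

Write $K'=K_\rho$. The elements $\alpha^\vee$ and $x$ are conjugate under
$\mathrm{SL}_2(K')$, which is generated by elementary matrices. Hence
$x=\phi(\alpha^\vee)$ for some product $\phi$ of automorphisms $\exp(\ad z)$ of
$\CL_{K'}$ with $z\in K'M_{\pm\alpha}$. Distinct end nodes are not adjacent, so
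the three algebras $\gamma\fs$ commute with one another. Therefore the three
automorphisms $\gamma\phi\gamma^{-1}$ commute, and their product $\psi$
commutes with $\Gamma$.

The automorphism $\psi$ agrees with $\phi$ on $K'\fs$. It sends
$\gamma\alpha^\vee$ to $\gamma x$, and it fixes the elements of $\ft$ killed by
the three end nodes. These elements and the $\gamma\alpha^\vee$ span $\ft$, so
$\psi(\ft)\subset\CL_S$. Consequently
$$
\fa'=\psi(\fa)=\psi(\ft)^\Gamma
$$
is a $k$-diagonalizable subalgebra of $\CL$. Any $k$-diagonalizable subalgebra
containing $\fa'$ lies in the centralizer $\psi(\CH_{\oK})$ of $\fa'$. Having
eigenvalues in $k$, it lies in $\psi(\ft)^\Gamma$. Thus $\fa'$ is a MAD.
Transporting $\Delta$ by $\psi$ gives a base with the same monodromy $\rho$.
The root module of the image of $\alpha$ is $\CL_S\cap\phi(K'M_\alpha)$. Since
$\CL_S\cap K'\fs=\fs$, this is the $2$-eigenspace of $\ad x$ in $\fs$.
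\end{proof}

An $R$-isomorphism $\phi:\CL(\rho)\to\CL(\rho')$ extends to an automorphism of
$\fg\otimes_k\oK$. By (c) it has an image $\tau\in D$, its \emph{outer part}.
For $\gamma\in G$ we have
$\phi\circ(\rho(\gamma)\otimes\gamma)=(\rho'(\gamma)\otimes\gamma)\circ\phi$,
since both sides are $\gamma$-semilinear and they agree on $\CL(\rho)$.
Conjugation by $1\otimes\gamma$ preserves inner automorphisms and fixes $D$
pointwise. Hence
\begin{equation}\label{outer}
\tau\rho(\gamma)\tau^{-1}=\rho'(\gamma)\quad\text{for all }\gamma\in G.
\end{equation}
Conversely, if $\tau\in D$ satisfies \eqref{outer}, then $\tau\otimes1$ is an
isomorphism $\CL(\rho)\to\CL(\rho')$ which maps $\fh^\rho$ onto $\fh^{\rho'}$.

\begin{theorem}\label{overR}
If $\rho$ is a monodromy of any MAD of a form $\CL$, then
$\CL\simeq\CL(\rho)$. Two forms $\CL(\rho)$ and $\CL(\rho')$ are $R$-isomorphic
if and only if $\rho$ and $\rho'$ have the same type. The $R$-isomorphism
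classes of forms are thus the following.
\begin{itemize}
\item[(i)] In types $A_1$, $B_\ell$, $C_\ell$, $G_2$, $F_4$, $E_7$, $E_8$: only
$\fg\otimes_kR$.
\item[(ii)] In types $A_\ell$ $(\ell>1)$, $D_\ell$ $(\ell>4)$, $E_6$: four
classes, namely $\fg\otimes_kR$ and three quadratic algebras.
\item[(iii)] In type $D_4$: eleven classes, namely $\fg\otimes_kR$, three
quadratic, four cyclic cubic and three non-cyclic cubic algebras.
\end{itemize}
\end{theorem}

Here quadratic, cyclic cubic and non-cyclic cubic mean that $\rho(G)$ has order
$2$, $3$ and $6$ respectively.

\begin{proof}
If $\rho$ is not of type $(3,3,3)$, the first assertion follows from
Lemma~\ref{picard}(1) and Proposition~\ref{model}. Otherwise apply
Lemma~\ref{move} with $M=S$. For the new MAD the root module of one end node is
free, hence so are those of its two conjugates. For the central node $\beta$
the ring $S^{\Gamma_\beta}=R$ is principal. So Proposition~\ref{model} applies
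again.

By the discussion of \eqref{outer}, $\CL(\rho)\simeq\CL(\rho')$ if and only if
$\rho$ and $\rho'$ are conjugate under $D$. Since $D$ is $1$, $S_2$ or $S_3$,
any two embeddings of a given group in $D$ are conjugate. So the condition is
that $K_\rho=K_{\rho'}$, and Proposition~\ref{covers} finishes the proof.
\end{proof}

In particular it makes sense to speak of the type, or of the dessin, of a form.

\section{The classification over $k$}

The centroid of $\CL$ is the ring of $k$-linear maps $\chi:\CL\to\CL$ such that
$\chi[x,y]=[\chi x,y]=[x,\chi y]$ for all $x,y$.

\begin{lemma}\label{centroid}
The centroid of a form is $R$.
\end{lemma}

\begin{proof}
For $\chi$ in the centroid and $a\in R$ we have
$[\chi(ax),y]=a[x,\chi y]=[a\chi x,y]$. As $\CL$ has trivial centre, $\chi$ is
$R$-linear. Its extension to the simple algebra $\CL_{\oK}$ is a scalar by
Schur's lemma. This scalar preserves the free module $\CL$, so it lies in $R$.
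\end{proof}

Thus the three-point Lie algebras are exactly the forms, viewed over $k$.

\begin{theorem}\label{overk}
Two forms of $\fg\otimes_kR$ are isomorphic over $k$ if and only if their types
agree up to order. The $k$-isomorphism classes of three-point Lie algebras are
thus the following.
\begin{itemize}
\item[(i)] In types $A_1$, $B_\ell$, $C_\ell$, $G_2$, $F_4$, $E_7$, $E_8$: only
$\fg\otimes_kR$.
\item[(ii)] In types $A_\ell$ $(\ell>1)$, $D_\ell$ $(\ell>4)$, $E_6$: two
classes, that of $\fg\otimes_kR$ and that of the three quadratic algebras.
\item[(iii)] In type $D_4$: five classes, consisting respectively of
\begin{enumerate}
\item the algebra $\fg\otimes_kR$;
\item the three quadratic algebras;
\item the three cyclic cubic algebras with a dessin of genus $0$;
\item the cyclic cubic algebra with a dessin of genus $1$;
\item the three non-cyclic cubic algebras.
\end{enumerate}
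\end{itemize}
\end{theorem}

\begin{proof}
Extend $\sigma\in\Aut_k(R)$ to $\oK$, and put
$\rho^\sigma(\gamma)=\rho(\sigma^{-1}\gamma\sigma)$. Then $1\otimes\sigma$ is a
$\sigma$-semilinear $k$-isomorphism $\CL(\rho)\to\CL(\rho^\sigma)$. Since
$K_{\rho^\sigma}=\sigma(K_\rho)$, the type of $\rho^\sigma$ is that of $\rho$
permuted by $\sigma$. With Theorem~\ref{overR}, this shows that the condition
is sufficient.

Conversely, a $k$-isomorphism $\phi:\CL(\rho)\to\CL(\rho')$ induces an
isomorphism of centroids. By Lemma~\ref{centroid} it is therefore
$\sigma$-semilinear for some $\sigma\in\Aut_k(R)$. Then
$\phi\circ(1\otimes\sigma)^{-1}:\CL(\rho^\sigma)\to\CL(\rho')$ is $R$-linear,
so $\rho^\sigma$ and $\rho'$ have the same type. The list now follows from
Proposition~\ref{covers} and Lemma~\ref{picard}.
\end{proof}

The second half of the proof, followed by extension of scalars to $\oK$, also
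shows that a three-point Lie algebra determines $\fg$.

\section{Conjugacy of Cartan subalgebras}

The MADs are the analogues for $\CL$ of split Cartan subalgebras. Let
$\mathfrak G(R)$ be the group of $R$-automorphisms of $\CL$ which become inner
over $\oK$. It is the group of $R$-points of the adjoint group $\mathfrak G$
of $\CL$.

\begin{theorem}\label{conjugacy}
If $\CL$ is not of type $(3,3,3)$, that is, if its dessin is not $(c,c)$, then
$\mathfrak G(R)$ acts transitively on the MADs of $\CL$. If $\CL$ is of type
$(3,3,3)$, its MADs form infinitely many orbits under $\mathfrak G(R)$, and
even under $\Aut_R(\CL)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{overR}, every monodromy of every MAD has the type of $\CL$.
Suppose first that this type is not $(3,3,3)$, and let $\fa$ and $\fa'$ be
MADs. Lemma~\ref{picard}(1) and Proposition~\ref{model} give isomorphisms
$\theta:\CL(\rho)\to\CL$ and $\theta':\CL(\rho')\to\CL$ with
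$\theta(\fh^\rho)=\fa$ and $\theta'(\fh^{\rho'})=\fa'$. Let $\tau$ be the outer
part of $\theta'^{-1}\theta$. By \eqref{outer},
$g=\theta'(\tau\otimes1)\theta^{-1}$ is an automorphism of $\CL$ which maps
$\fa$ onto $\fa'$. The outer part of $\theta^{-1}g\theta$ is $\tau^{-1}\tau=1$,
so $g\in\mathfrak G(R)$.

Suppose now that the type is $(3,3,3)$. The ring $S$ is the same for all MADs.
Attach to a MAD the set of classes of its root modules. This is a finite subset
of $\Pic(S)$, which depends only on the $\Aut_R(\CL)$-orbit of the MAD. By
Lemma~\ref{move} these finite sets cover $\Pic(S)$, which is infinite by
Lemma~\ref{picard}(2).
\end{proof}

\begin{thebibliography}{CEGP}

\bibitem[B]{B} N. Bourbaki, {\it Groupes et alg\`ebres de Lie}, Chapitres 7 et
8, Hermann (1975).

\bibitem[CEGP]{CEGP} V. Chernousov, V. Egorov, P. Gille and A. Pianzola,
{\it A cohomological proof of Peterson-Kac's theorem on conjugacy of Cartan
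subalgebras of affine Kac-Moody Lie algebras}, arXiv:1205.0669.

\bibitem[CGP1]{CGP1} V. Chernousov, P. Gille and A. Pianzola, {\it Three-point
Lie algebras and Grothendieck's dessins d'enfants}, arXiv:1311.7097.

\bibitem[CGP2]{CGP2} V. Chernousov, P. Gille and A. Pianzola, {\it Conjugacy
theorems for loop reductive group schemes and Lie algebras}, arXiv:1109.5236.

\bibitem[Di]{Di} J. Dixmier, {\it Enveloping algebras}, Graduate Studies in
Mathematics {\bf 11}, Amer. Math. Soc. (1996).

\bibitem[DS]{DS} V. Drinfeld and C. Simpson, {\it $B$-structures on $G$-bundles
and local triviality}, Math. Res. Lett. {\bf 2} (1995), 823--829.

\bibitem[GP]{GP} P. Gille and A. Pianzola, {\it Galois cohomology and forms of
algebras over Laurent polynomial rings}, Math. Ann. {\bf 338} (2007), 497--543.

\bibitem[H]{H} G. Harder, {\it Halbeinfache Gruppenschemata \"uber
Dedekindringen}, Invent. Math. {\bf 4} (1967), 165--191.

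\bibitem[L]{L} S. Lang, {\it On quasi algebraic closure}, Ann. of Math.
{\bf 55} (1952), 373--390.

\bibitem[PK]{PK} D. Peterson and V. Kac, {\it Infinite flag varieties and
conjugacy theorems}, Proc. Nat. Acad. Sci. USA {\bf 80} (1983), 1778--1782.

\bibitem[P1]{P1} A. Pianzola, {\it Locally trivial principal homogeneous spaces
and conjugacy theorems for Lie algebras}, J. Algebra {\bf 275} (2004),
arXiv:math/0304068.

\bibitem[P2]{P2} A. Pianzola, {\it Vanishing of $H^1$ for Dedekind rings and
applications to loop algebras}, C. R. Acad. Sci. Paris, Ser. I {\bf 340}
(2005), 633--638.

\bibitem[Se]{Se} J.-P. Serre, {\it Cohomologie galoisienne des groupes
alg\'ebriques lin\'eaires}, Colloque sur la th\'eorie des groupes alg\'ebriques
(Bruxelles, 1962), 53--68.

\bibitem[St]{St} R. Steinberg, {\it Regular elements of semi-simple algebraic
groups}, Publ. Math. IHES {\bf 25} (1965), 49--80.

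\end{thebibliography}
\end{document}
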